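# DIXMIER TRACES ON THE FOCK SPACE FOR ARBITRARY SYMBOLS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We compute the Dixmier trace of products of Hankel operators on the Fock space without regularity assumptions on the symbols. Among all symbols $f$ with a boundary value at infinity, we determine exactly those for which $(H_f^*H_f)^n$ obeys the trace formula of Bommier-Hato, Engliš and Youssfi, and those for which it obeys the corresponding Weyl law.

## 1. INTRODUCTION

Let $\mathcal F$ be the Fock space of entire functions in $L^2(\mathbf C^n,d\mu)$, where $d\mu=e^{-\pi|z|^2}dz$ and $n\ge1$. (A dilation reduces any weight $e^{-\gamma|z|^2}$ to this one.) Write $P$ for the orthogonal projection onto $\mathcal F$, $K_z(w)=e^{\pi\langle w,z\rangle}$ for the reproducing kernel, and $k_z=K_z/\|K_z\|$. By a *symbol* we mean any measurable $f$ with $fK_z\in L^2(d\mu)$ for all $z$. The Toeplitz and Hankel operators
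$$T_fu=P(fu),\qquad H_fu=(I-P)(fu)$$
are then defined on the span of the kernels. Functions on the unit sphere $\mathbf S=\mathbf S^{2n-1}$ will be identified with their extensions homogeneous of degree $0$.

Bommier-Hato, Engliš and Youssfi [2, Theorem 1] considered smooth symbols with a termwise differentiable expansion $f\sim f_0+|z|^{-1}f_1+\cdots$ at infinity, where $f_j\in C^\infty(\mathbf S)$. For two such symbols they proved that $(H_f^*H_g)^n$ lies in the Dixmier class $\mathcal S^{\rm Dixm}$, with Dixmier trace
$$\operatorname{tr}_\omega(H_f^*H_g)^n=J(f_0,g_0):=\frac1{n!}\int_{\mathbf S}\langle\bar\partial g_0,\bar\partial f_0\rangle^n\,d\sigma. \tag{1}$$
Here $d\sigma$ is the normalized surface measure, and $\langle\bar\partial g_0,\bar\partial f_0\rangle=\sum_j\partial_j\bar f_0\,\bar\partial_jg_0$ is their bracket $\{\bar f_0,g_0\}_F$, by [2, Proposition 12]. The model for (1) was a formula on the ball [5]. Other weights on $\mathbf C$ are treated in [3] and, for anti-holomorphic symbols, in [13].

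For general symbols, the size of $H_f$ is governed by
$$G_f(z):=\|H_fk_z\|=\operatorname{dist}_{L^2(d\mu)}\big(f(z+\cdot),\mathcal F\big).$$
Hu and Virtanen [9] showed that $H_f\in\mathcal S^p$ if and only if $G_f\in L^p$. Weak Schatten classes and prescribed decay of singular values were characterized by Fan, Wang and Zeng [6] and by Liu, Wang and Xia [10]. These results hold up to constants, so they do not give the value of a trace.

Our purpose is to find that value in general, and to determine the range of validity of (1). Let $Q_\nu=\nu+[0,1)^{2n}$, $\nu\in\mathbf Z^{2n}$, be the unit cubes of $\mathbf C^n$. Let $\mathcal D$ be the space of locally integrable $F$ for which $\operatorname{diag}(\int_{Q_\nu}|F|)$ belongs to $\mathcal S^{\rm Dixm}$, with the induced norm, and put
$$\int_\omega F:=\operatorname{tr}_\omega\operatorname{diag}\Big(\int_{Q_\nu}F\Big),\qquad F\in\mathcal D.$$
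We say that $f$ has *boundary value* $f_0\in L^1(\mathbf S)$ if $f(R\,\cdot)\to f_0$ in the sense of distributions on $\mathbf C^n\setminus\{0\}$ as $R\to\infty$. Our main result is the following.

**Theorem 1.** *Let $f,g$ be any symbols with boundary values $f_0,g_0$, and let $\operatorname{tr}_\omega$ be any Dixmier trace.*

(a) *$(H_f^*H_f)^n\in\mathcal S^{\rm Dixm}$ if and only if $f_0\in W^{1,2n}(\mathbf S)$ and $G_{f-f_0}^{2n}\in\mathcal D$. In that case*
$$\operatorname{tr}_\omega(H_f^*H_f)^n\ \ge\ J(f_0,f_0)+2^{1-2n}\int_\omega G_{f-f_0}^{2n}. \tag{2}$$

(b) *Let $f$ and $g$ satisfy the conditions in* (a)*. Then* (1) *holds for the pair $(f,f)$ if and only if $\int_\omega G_{f-f_0}^{2n}=0$. If it holds for $(f,f)$ and $(g,g)$, then it holds for $(f,g)$.*

(c) *Let $f_0\in W^{1,2n}(\mathbf S)$. Then $H_f$ is compact with*
$$\lim_{j\to\infty}j\,s_j(H_f)^{2n}=J(f_0,f_0) \tag{3}$$
*if and only if $G_{f-f_0}$ is bounded and $|\{G_{f-f_0}>\lambda\}|=o(\lambda^{-2n})$ as $\lambda\to0$.*

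For example, (1) and (3) hold for all symbols $f_0+h_1+h_2$ with $f_0\in W^{1,2n}(\mathbf S)$, $h_1=o(1/|z|)$ merely measurable, $h_2=o(1)$ and $\nabla h_2=o(1/|z|)$. This includes the symbols of [2].

When (1) fails, or there is no boundary value, the trace is still given by an integral formula. Call $\omega$ *logarithmic* if it vanishes on all bounded sequences with $\sum_{k\le N}a_k/k=o(\log N)$. The limits used by Connes [4] have this property.

**Theorem 2.** *Let $f,g$ be symbols with $G_fG_g$ bounded, for instance any $f,g\in L^\infty$. Let $T=(H_f^*H_g)^n$. Then*
$$\operatorname{tr}_\omega T=\int_\omega\widetilde T,\qquad\widetilde T(z)=\int\prod_{j=1}^n\langle H_gk_{z_j},H_fk_{z_{j-1}}\rangle\,dz_1\cdots dz_{n-1}\quad(z_0=z_n=z), \tag{4}$$
*in each of the following cases:*

(i) *$(G_fG_g)^n\in\mathcal D$ and $\omega$ is arbitrary;*

(ii) *$s_j(T)=O(1/j)$ and $\omega$ is arbitrary;*

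(iii) *$T\in\mathcal S^{\rm Dixm}$ and $\omega$ is logarithmic.*

*Condition* (i) *implies $T\in\mathcal S^{\rm Dixm}$, and is equivalent to it when $f=g$.*

The restriction on $\omega$ in (iii) cannot be dropped (§8.2). We also find exactly when (4), for $f=g$, reduces to the integral of a first order differential expression (Theorem 10). For homogeneous symbols in $W^{1,p}\times W^{1,q}$, we show that (1) holds precisely in the range $1/p+1/q\le1/n$ (Theorem 12).

The Weyl calculus used in [2] is not available for our symbols. We rely instead on an elementary bound for $\langle H_gk_w,H_fk_z\rangle$ and on convexity. Several ingredients have precedents.

- Gayral and Sukochev [8] express Dixmier traces of Hörmander–Weyl operators as commutative Dixmier traces of their symbols.
- Off-diagonal estimates on normalized kernels are a standard tool on $\mathcal F$; see [1], [14].
- The passage from smooth to Sobolev symbols through a weak type estimate follows the treatment of quantized derivatives in [11], [7]. The condition $\nabla f\in L^{2n}$ also occurs in a semiclassical problem on $\mathcal F$ [12].

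Section 2 deals with $\int_\omega$ and Section 3 with kernel estimates. Theorem 2 is proved in Section 4. Homogeneous symbols are treated in Section 5, and Theorem 1 is proved in Sections 6 and 7. Section 8 contains examples and remarks. We write $x\otimes y=\langle\cdot,y\rangle x$, $\widetilde T(z)=\langle Tk_z,k_z\rangle$ and $\tilde f(z)=\int f(z+w)\,d\mu(w)$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. The constant $C$ may change from line to line.

## 2. THE DIXMIER INTEGRAL

For a bounded operator $A$, let $s_0(A)\ge s_1(A)\ge\cdots$ be its approximation numbers, and let $\Sigma_N(A)=\sum_{j<N}s_j(A)$. Then
$$\Sigma_N(A)=\sup\{|\operatorname{tr}X^*A|:\|X\|\le1,\ \|X\|_1\le N\},\qquad\Sigma_N(A+B)\le\|A\|_1+N\|B\|. \tag{5}$$
Sequences are identified with diagonal operators, and with functions constant on each $Q_\nu$. For any function $u$ we put $\Sigma_N(u)=\sup_{|E|\le N}\int_E|u|$, which is consistent with these identifications.

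The class $\mathcal S^{\rm Dixm}$ has the norm $\sup_N\Sigma_N(A)/\log(N+1)$. As in [2], $\omega$ is a scaling-invariant Banach limit, and $\operatorname{tr}_\omega$ is the continuous trace given on positive operators by $\omega(\Sigma_N(A)/\log(N+1))$. Scaling invariance implies
$$\omega\Big(\frac{\Sigma_{2N}(A)-\Sigma_N(A)}{\log(N+1)}\Big)=0,\quad\text{hence}\quad\omega\Big(\frac{Ns_{2N}(A)}{\log(N+1)}\Big)=0,\qquad A\in\mathcal S^{\rm Dixm}. \tag{6}$$
The functional $\int_\omega$ is linear, positive and continuous on $\mathcal D$, and vanishes on $L^1$. In particular it obeys the inequalities of Hölder and Minkowski.

**Lemma 3.** (a) *For $R\ge2$, $\int_{|z|<R}|F|\le C\|F\|_{\mathcal D}\log R$.*

(b) *If $|F|\le M/(1+|z|)$ and $\int_{|z|<R}|F|\le M\log R$ for $R\ge2$, then $\|F\|_{\mathcal D}\le CM$.*

(c) *If $|F|\le C(1+|z|)^{-2n}$, then*
$$\int_\omega F=\omega\Big(\frac1{\log(N+1)}\int_{|z|^{2n}<N}F\Big). \tag{7}$$
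*If moreover $r^{2n}F(r\zeta)\to\Phi(\zeta)$ for $\zeta\in\mathbf S$, then $\int_\omega F=\frac{\pi^n}{n!}\int_{\mathbf S}\Phi\,d\sigma$.*

*Proof.* For (a), cover the ball by $CR^{2n}$ cubes. For (b), split the integral over $N$ cubes at $|z|=N+1$.

In (7) we may assume $F\ge0$. Let $x_\nu=\int_{Q_\nu}F$ and $R=N^{1/2n}$. Splitting at $|z|=R$ gives $\Sigma_N(x)\le\int_{|z|<R}F+C$. For a fixed small $c>0$ and large $N$, the ball $|z|<cR$ is covered by $N$ cubes, so $\Sigma_N(x)\ge\int_{|z|<R}F-C$. This proves (7). The last assertion follows in polar coordinates. □

We have $T_u=\int u(z)\,k_z\otimes k_z\,dz$. This defines $T_u$ for $u\in L^1+L^\infty$, and $\|T_u\|_1\le\|u\|_{L^1}$.

**Lemma 4.** *If $T\in\mathcal S^{\rm Dixm}$, then $\|\widetilde T\|_{\mathcal D}\le\|T\|_{\rm Dixm}$. If $A\ge0$ is compact, $d_\nu=\int_{Q_\nu}\widetilde A$, and $\Omega$ is a union of at most $M$ cubes, then*
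$$\Sigma_N(d)\le\Sigma_N(A)\le\Sigma_M(d)+N\|\chi_{\Omega^c}A\|. \tag{8}$$

*Proof.* If $|u|\le1$ and $u$ is supported on $N$ cubes, then $|\int u\widetilde T|=|\operatorname{tr}T_uT|\le\Sigma_N(T)$ by (5). This gives the first assertion and the first inequality in (8). Next write $A=\sum s_j\,e_j\otimes e_j$ with $e_j$ orthonormal. Then
$$\int_\Omega\widetilde A=\sum_js_j\|\chi_\Omega e_j\|^2\ge\Sigma_N(A)-\sum_{j<N}s_j\|\chi_{\Omega^c}e_j\|^2,$$
and $s_j\|\chi_{\Omega^c}e_j\|^2\le\|\chi_{\Omega^c}Ae_j\|$. □

Suppose that two families of vectors $(x_\nu)$, $(y_\nu)$ have Gram matrices with entries $O(e^{-|\nu-\kappa|})$. By Schur's test they are the images of an orthonormal basis under bounded operators. Hence
$$\Sigma_N\big((\langle Ax_\nu,y_\nu\rangle)_\nu\big)\le C\,\Sigma_N(A). \tag{9}$$
Any family $k_{z_\nu}$ with $z_\nu\in Q_\nu$ qualifies, with uniform constants.

**Proposition 5.** *Let $m$ be bounded and constant on each cube, and let $T$ be a bounded operator on $\mathcal F$ with*
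$$|\langle Tk_w,k_z\rangle|\le e^{-|z-w|}\min\{m(z),m(w)\}.$$
*Suppose that* (i) *$m\in\mathcal D$, or* (ii) *$s_j(T)=O(1/j)$, or* (iii) *$T\in\mathcal S^{\rm Dixm}$ and $\omega$ is logarithmic. Then $T\in\mathcal S^{\rm Dixm}$ and $\operatorname{tr}_\omega T=\int_\omega\widetilde T$.*

*Proof.* The hypotheses pass to real and imaginary parts, so assume $T=T^*$. It suffices to prove the formula for $A=T_\pm$. Let $d$ be as in Lemma 4.

The isometry $u\mapsto\langle u,k_z\rangle$ of $\mathcal F$ into $L^2(dz)$ turns $T$ into the integral operator with kernel $t(z,w)=\langle Tk_w,k_z\rangle$. Since $A=\pm TE$ for a spectral projection $E$,
$$\|\chi_{\Omega^c}A\|\le\|\chi_{\Omega^c}T\|\le\int\sup_{z\notin\Omega}|t(z,z+h)|\,dh. \tag{10}$$

In case (i), let $\Omega$ consist of the $2N$ cubes on which $m$ is largest. Then (10) is at most $Cs_{2N}(m)$. Also
$$\|T_{\chi_\Omega}T\|_1\le\int_\Omega\|Tk_z\|\,dz\le C\Sigma_{2N}(m),$$
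so $T\in\mathcal S^{\rm Dixm}$ by (5). Now (8) and (6) give $\operatorname{tr}_\omega A=\operatorname{tr}_\omega d$.

In cases (ii) and (iii), put
$$x^\kappa_\nu=\sup\{|t(z,w)|:z\in Q_\nu,\ w\in Q_{\nu+\kappa}\}.$$
By (9), $\Sigma_N(x^\kappa)\le C\log(N+1)$ uniformly in $\kappa$. Thus for small $\varepsilon$, at most $C\varepsilon^{-1}\log(1/\varepsilon)$ entries of $x^\kappa$ exceed $\varepsilon$.

For large $N$ take $L=2\log N$ and $\varepsilon=1/(NL^{2n})$. Let $\Omega$ be the union of those $Q_\nu$ for which $x_\nu^\kappa>\varepsilon$ for some $|\kappa|\le L+2n$. There are at most $N\log^aN$ of them, where $a=4n+2$. The integral in (10) is at most
$$CL^{2n}\varepsilon+C\int_{|h|>L}e^{-|h|}\,dh\le C/N.$$
Apply this construction and (8) with $N'=\lfloor N/\log^aN\rfloor$ in place of $N$. We get $\Sigma_{N'}(A)\le\Sigma_N(d)+C$, and therefore
$$0\le\Sigma_N(A)-\Sigma_N(d)\le C+\sum_{N'\le j<N}s_j(A).$$

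In case (ii) the right-hand side is $O(\log\log N)$, and we are done. In case (iii), note that $k'\le j$ forces $k\le j\log^{a+1}j$ for large $j$. Interchanging sums gives
$$\sum_{2\le k\le N}\frac1{k\log k}\sum_{k'\le j<k}s_j(A)\le C+C\sum_{3\le j<N}s_j(A)\frac{\log\log j}{\log j}=o(\log N).$$
So a logarithmic $\omega$ vanishes on $(\Sigma_N(A)-\Sigma_N(d))/\log(N+1)$. □

## 3. KERNEL ESTIMATES FOR HANKEL OPERATORS

The unitary operators $U_zu(w)=k_z(w)u(w-z)$ commute with $P$ and translate symbols. A function $f$ is a symbol exactly when $e^{a|\cdot|}f\in L^2(d\mu)$ for all $a>0$. Transferred to $L^2(dz)$, the kernel of $P$ has modulus $e^{-\pi|x-y|^2/2}$. Hence $Pf$ is again a symbol, and $H_{Pf}=0$.

**Lemma 6.** *For all symbols $f,g$,*
$$|\langle H_gk_w,H_fk_z\rangle|\le(1+2^n)\,e^{-\pi|z-w|^2/8}\,(G_fG_g)\Big(\frac{z+w}2\Big).$$

*Proof.* After a translation, $w=-z$. Subtracting $Pf$ and $Pg$, we may assume $\|f\|=G_f(0)$ and $\|g\|=G_g(0)$. Since $|k_zk_{-z}|=e^{-\pi|z|^2}$,
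$$|\langle gk_{-z},fk_z\rangle|\le e^{-\pi|z|^2}\|f\|\|g\|.$$
With $F=|f|e^{-\pi|\cdot|^2/2}$ and $\Gamma=|g|e^{-\pi|\cdot|^2/2}$, Young's inequality gives
$$\begin{aligned}|\langle P(gk_{-z}),fk_z\rangle|&\le e^{-\pi|z|^2}\iint F(x)\Gamma(y)\,e^{-\pi|x-y|^2/2+\pi\operatorname{Re}\langle x-y,z\rangle}\,dx\,dy\\&\le2^ne^{-\pi|z|^2/2}\|f\|\|g\|.\qquad\square\end{aligned}$$

Suppose $G_fG_g$ is bounded. By Lemma 6, the kernel $\langle H_gk_w,H_fk_z\rangle$ passes Schur's test. Also, $\langle H_gK_w,H_fK_z\rangle$ is holomorphic in $z$ and $\bar w$. The reproducing property then shows that the form $\langle H_gu,H_fv\rangle$ comes from a bounded operator on $\mathcal F$. This is what $H_f^*H_g$ means if one factor is unbounded. In particular, $H_f$ is bounded if and only if $G_f$ is.

For symbols $f_1,\dots,f_{2n}$ put
$$B(z,w)=\int\prod_{j=1}^n\langle H_{f_{2j}}k_{z_j},H_{f_{2j-1}}k_{z_{j-1}}\rangle\,dz_1\cdots dz_{n-1},\qquad z_0=z,\ z_n=w.$$
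This is additive in each symbol. It equals $\langle Tk_w,k_z\rangle$ for $T=\prod_jH^*_{f_{2j-1}}H_{f_{2j}}$ when these $n$ factors are bounded. We claim that, for $y=z$ or $y=w$,
$$(G_{f_{2j-1}}G_{f_{2j}})(x)\le c_je^{4|x-y|}\ \ \forall x,j\quad\Longrightarrow\quad|B(z,w)|\le Cc_1\cdots c_n\,e^{-|z-w|}. \tag{11}$$
Indeed, let $\delta=\sum_j|z_j-z_{j-1}|\ge|z-w|$. All the midpoints $(z_j+z_{j-1})/2$ lie within $\delta$ of $y$. By Lemma 6 the integrand is at most $Cc_1\cdots c_ne^{-2\delta}$, and (11) follows.

Next let $V_j=\sqrt\pi H_{\bar z_j}$, so that $V_jk_z(w)=\sqrt\pi(\bar w_j-\bar z_j)k_z(w)$. A Gaussian integral gives $\langle V_ik_w,V_jk_z\rangle=\delta_{ij}\langle k_w,k_z\rangle$. Thus $V_1,\dots,V_n$ are isometries with orthogonal ranges. Set
$$Df(z):=\big(\langle H_fk_z,V_jk_z\rangle\big)_{j=1}^n=\pi^{-1/2}\,\bar\partial\tilde f(z),\qquad\rho_f:=(G_f^2-|Df|^2)^{1/2}.$$
Then $\rho_f(z)$ is the distance in $L^2(d\mu)$ from $f(z+\cdot)$ to $\mathcal F\oplus\operatorname{span}\{\bar w_1,\dots,\bar w_n\}$.

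The first derivatives of $Df$ at $z$ are constant multiples of the integrals of $f(z+w)$ against $w_iw_j\,d\mu$ and $(\pi\bar w_iw_j-\delta_{ij})\,d\mu$. These functionals annihilate the subspace just named, so
$$|\nabla Df|\le C\rho_f. \tag{12}$$

For $u\ge0$ put $u^\sharp(z)=\sup_xe^{-|x-z|}u(x)$. Since $u^\sharp(x)\le e^{|x-z|}u^\sharp(z)$, this function is comparable to one that is constant on each cube.

**Lemma 7.** *Let $u$ be $G_f$, $G_fG_g$ or $\rho_f$, and let $p\ge1$. Then $(u^\sharp)^p\le C\,e^{-|\cdot|}*u^p$. If $u^p\in\mathcal D$, then $(u^\sharp)^p\in\mathcal D$, $u$ is bounded, and $\int_\omega(u^\sharp)^p\le C\int_\omega u^p$.*

*Proof.* In each case $u(x)=\|\Phi(x)\|e^{-c|x|^2}$ for a constant $c$ and an anti-holomorphic vector-valued function $\Phi$. One takes, respectively,
$$H_fK_x,\qquad\text{the tensor product of }H_fK_x\text{ and }H_gK_x,\qquad H_fK_x\wedge V_1K_x\wedge\dots\wedge V_nK_x.$$
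The function $x\mapsto\|\Phi(x)e^{-2c\langle z,x\rangle}\|^p$ is subharmonic. Hence $u(z)^p\le C\int_{|x-z|<1}u^p$, which gives the first assertion.

It follows that the sequence $\int_{Q_\nu}(u^\sharp)^p$ is dominated by a combination of shifts of $\int_{Q_\nu}u^p$ with summable coefficients. Shifts preserve both the Dixmier norm and $\operatorname{tr}_\omega$. □

The next estimate is a Ky Fan form of the criteria in [9], [6], [10]. We include a proof for completeness.

**Proposition 8.** *If $G_f$ is bounded, then $\Sigma_N(H_f)\asymp\Sigma_N(G_f)$, with constants depending only on $n$. Moreover, $\|H_fT_{\chi_E}\|\le C\sup_EG_f^\sharp$ for every measurable $E$.*

*Proof.* Let $m_\nu=G_f^\sharp(\nu)$. By Lemma 7, $\Sigma_N(m)\asymp\Sigma_N(G_f)$. Lemma 6 gives
$$|\langle H_fk_w,H_fk_z\rangle|\le Ce^{-|z-w|}G_f^\sharp(z)G_f^\sharp(w). \tag{13}$$
Schur's test now yields the last assertion, and also $\|H_fu\|\le C\|mu\|$ for $u\in\mathcal F$.

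The norms $\|\chi_{Q_0}e_\alpha\|$ are summable over the normalized monomials $e_\alpha$. So $\|\chi_{Q_\nu}P\|_1$ is finite and independent of $\nu$. Separating the $N$ largest values of $m$ and using (5), we get $\Sigma_N(H_f)\le C\Sigma_N(m)$.

For the converse, call $x$ a *peak* if $G_f(x)=G_f^\sharp(x)>0$. Unless $G_f\equiv0$, the supremum defining $G_f^\sharp(z)$ is attained, and by the triangle inequality it is attained at a peak. Choose a peak $z_\nu$ in each cube that contains one, and put $y_\nu=G_f(z_\nu)$. Put $y_\nu=0$ for the other cubes. Peaks in the same cube have comparable values, so
$$m_\nu\le C\sum_\kappa e^{-|\nu-\kappa|}y_\kappa.$$
By (13), we may apply (9) to the families $k_{z_\nu}$ and $H_fk_{z_\nu}/y_\nu$. Hence $\Sigma_N(m)\le C\Sigma_N(y)\le C\Sigma_N(H_f)$. □

## 4. DIXMIER TRACES FOR ARBITRARY SYMBOLS

*Proof of Theorem 2.* By (11), $T$ satisfies the kernel bound of Proposition 5 with $m\asymp((G_fG_g)^\sharp)^n$. In case (i), $m\in\mathcal D$ by Lemma 7. So Proposition 5 gives $T\in\mathcal S^{\rm Dixm}$ and (4) in all three cases.

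If $f=g$, Jensen's inequality gives $\widetilde T\ge G_f^{2n}$. By Lemma 4, $T\in\mathcal S^{\rm Dixm}$ then implies (i). □

The last step also shows that
$$\operatorname{tr}_\omega(H_f^*H_f)^n\ge\int_\omega G_f^{2n}. \tag{14}$$

**Lemma 9.** *If $G_f,G_g$ are bounded and $T=(H_f^*H_g)^n$, then*
$$|\widetilde T-\langle Dg,Df\rangle^n|\le C(\rho_f^\sharp+\rho_g^\sharp)(G_f^\sharp+G_g^\sharp)^{2n-1}.$$

*Proof.* Fix $z$ and let $\ell_f(x)=\sqrt\pi\sum_jD_jf(z)\bar x_j$. Define $\ell_g$ likewise. Then
$$H_{\ell_f}^*H_{\ell_g}=\langle Dg(z),Df(z)\rangle I,\qquad G_{\ell_f}\equiv|Df(z)|\le G_f(z).$$
By (12),
$$G_{f-\ell_f}(x)=\big(\rho_f(x)^2+|Df(x)-Df(z)|^2\big)^{1/2}\le Ce^{2|x-z|}\rho_f^\sharp(z).$$
Now replace the $2n$ symbols in $B(z,z)=\widetilde T(z)$ by $\ell_f$ or $\ell_g$, one at a time, and estimate each difference by (11). □

**Theorem 10.** *Let $(H_f^*H_f)^n$ and $(H_g^*H_g)^n$ belong to $\mathcal S^{\rm Dixm}$. If $\int_\omega\rho_f^{2n}=\int_\omega\rho_g^{2n}=0$, then*
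$$\operatorname{tr}_\omega(H_f^*H_g)^n=\pi^{-n}\int_\omega\langle\bar\partial\tilde g,\bar\partial\tilde f\rangle^n.$$
*For $f=g$ the condition is also necessary: the left-hand side always exceeds the right-hand side by at least $\int_\omega\rho_f^{2n}$.*

*Proof.* The formula follows from Theorem 2, Lemmas 9 and 7, and Hölder's inequality. The last assertion follows from (14), since $G_f^{2n}\ge|Df|^{2n}+\rho_f^{2n}$. □

## 5. HOMOGENEOUS SYMBOLS

In this section $\|\nabla\phi\|_p$ denotes the norm in $L^p(\mathbf S)$.

**Lemma 11.** *Let $\phi\in W^{1,p}(\mathbf S)$, $n\le p\le\infty$. Then $\phi$ is a symbol, and for $R\ge1$*
$$G_\phi^\sharp(z)\le C\|\nabla\phi\|_p(1+|z|)^{\frac{2n-1}p-1},\qquad\|G_\phi^\sharp\|_{L^p(R<|z|<2R)}\le C\|\nabla\phi\|_pR^{\frac{2n}p-1}. \tag{15}$$
*For $p=2n$ we also have*
$$\|G_\phi^{2n}\|_{\mathcal D}\le C\|\nabla\phi\|_{2n}^{2n},\qquad\Sigma_N(H_\phi)\le C\|\nabla\phi\|_{2n}N^{1-\frac1{2n}}. \tag{16}$$

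*Proof.* Let $s=2n/(n+1)$, so that $1\le s\le n$. Since $|\nabla\phi(r\zeta)|=|\nabla\phi(\zeta)|/r$, we have $\phi\in W^{1,s}_{\rm loc}(\mathbf C^n)\subset L^2_{\rm loc}$. Being homogeneous, $\phi$ is a symbol.

Let $B_k$ be the ball of radius $k$ about $z$, and let $c$ be the mean of $\phi$ over $B_1$. The Sobolev–Poincaré inequality gives
$$\|\phi-c\|_{L^2(B_k)}\le Ck^n\|\nabla\phi\|_{L^s(B_k)}.$$
Summing against the Gaussian, we get $G_\phi^s\le Cv$, where $v=e^{-|\cdot|}*|\nabla\phi|^s$. Since $v(x)\le e^{|x-z|}v(z)$, it follows that
$$(G_\phi^\sharp)^s\le C\,e^{-|\cdot|}*|\nabla\phi|^s. \tag{17}$$
(The proof of (17) applies to any symbol in $W^{1,s}_{\rm loc}$.)

Let $R\le|z|\le2R$. The points $x$ with $|x|\notin[R/2,4R]$ contribute $O(e^{-R/4})\|\nabla\phi\|_p^s$ to $v(z)$. Young's inequality, applied to the remaining part, gives the second bound in (15). For $p<\infty$, Hölder's inequality bounds the $(p/s)$-th power of that part by
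$$C\|\nabla\phi\|_p^p\int_{R/2}^{4R}e^{-|r-|z||}r^{2n-1-p}\,dr\le C\|\nabla\phi\|_p^pR^{2n-1-p}.$$
This gives the first bound for $|z|\ge1$, and hence everywhere, because $G_\phi^\sharp$ is comparable at nearby points. The case $p=\infty$ is immediate from (17).

The first bound in (16) follows from (15) and Lemma 3(b). For the second, homogeneity shows that $|\nabla\phi|^s$ has norm at most $C\|\nabla\phi\|_{2n}^s$ in the weak space $L^{n+1,\infty}(\mathbf C^n)$. Convolution with $e^{-|\cdot|}$ is bounded there. So $\|G_\phi\|_{L^{2n,\infty}}\le C\|\nabla\phi\|_{2n}$, and Proposition 8 applies. □

For $\phi\in C^\infty(\mathbf S)$ and $|z|\ge1$, the function $\phi(z+w)$ differs from its first order Taylor polynomial at $w=0$ by at most $C|w|^2/|z|^2$, for all $w$. Consequently, as $z\to\infty$,
$$G_\phi^\sharp=O(|z|^{-1}),\qquad\rho_\phi^\sharp=O(|z|^{-2}),\qquad D\phi=\pi^{-1/2}\bar\partial\phi+O(|z|^{-2}). \tag{18}$$
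If $\phi$ is bounded, and smooth only near $\zeta\in\mathbf S$, then (18) still holds along the ray through $\zeta$. Indeed, the Taylor estimate holds in a cone about that ray, while $G_\phi$ and $\rho_\phi$ are bounded elsewhere. For two such functions $\phi,\psi$ and $T=(H_\phi^*H_\psi)^n$, Lemma 9 gives
$$\lim_{r\to\infty}r^{2n}\widetilde T(r\zeta)=\pi^{-n}\langle\bar\partial\psi,\bar\partial\phi\rangle^n(\zeta). \tag{19}$$

**Theorem 12.** *Let $1\le p,q\le\infty$. If $1/p+1/q\le1/n$, then for all $\phi\in W^{1,p}(\mathbf S)$, $\psi\in W^{1,q}(\mathbf S)$ and all $\omega$,*
$$(H_\phi^*H_\psi)^n\in\mathcal S^{\rm Dixm},\qquad\operatorname{tr}_\omega(H_\phi^*H_\psi)^n=J(\phi,\psi).$$
*If $1/p+1/q>1/n$, membership fails for some bounded $\phi,\psi$ in these spaces.*

*Proof.* For the first part we may lower the exponents so that $1/p+1/q=1/n$. By (15), Hölder's inequality and Lemma 3(b),
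$$\|(G_\phi^\sharp G_\psi^\sharp)^n\|_{\mathcal D}\le C\|\nabla\phi\|_p^n\|\nabla\psi\|_q^n.$$
So Theorem 2(i) applies to $T=(H_\phi^*H_\psi)^n$. Changing one symbol at a time and using (11), we also see that $\int_\omega\widetilde T$ is continuous on $W^{1,p}\times W^{1,q}$. So is $J$.

For smooth $\phi,\psi$ the two agree, by (18), (19) and Lemma 3(c). Density settles the case $p,q<\infty$. If $(p,q)=(n,\infty)$, approximate only $\phi$ by smooth functions and use the case $p=q=2n$. The case $(\infty,n)$ is symmetric.

Now let $1/p+1/q=1/(n\tau)$ with $0<\tau<1$. Put $t=|\operatorname{Re}\zeta_1|$ and
$$\phi=t^{1-\tau/p}\in W^{1,p}(\mathbf S),\qquad\psi=t^{1-\tau/q}\in W^{1,q}(\mathbf S).$$
Then $\langle\bar\partial\psi,\bar\partial\phi\rangle^n$ is a positive multiple of $(1-t^2)^n/t$, which is not integrable on $\mathbf S$. If $T$ were in $\mathcal S^{\rm Dixm}$, Lemmas 4 and 3(a) would give $\int_{|z|<R}|\widetilde T|\le C\log R$. This contradicts (19) and Fatou's lemma. □

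## 6. SYMBOLS WITH BOUNDARY VALUES

**Lemma 13.** *If $G_f$ is bounded and $f$ has boundary value $f_0$, then*
$$R\,(Df)(R\,\cdot)\to\pi^{-1/2}\bar\partial f_0\qquad(R\to\infty)$$
*in the sense of distributions on $\mathbf C^n\setminus\{0\}$.*

*Proof.* Let $\beta\in C_c^\infty(\mathbf C^n\setminus\{0\})$ and $\beta_R=\beta(\cdot/R)$. After an integration by parts and a change of variable, it suffices to show that
$$\int(\tilde f-f)\,\bar\partial_j\beta_R=o(R^{2n-1}).$$
Since $\mu$ is even, this integral equals $\int\big(\int f\,\bar\partial_j\eta_w\big)\,d\mu(w)$, where
$$\eta_w=\tfrac12\big(\beta_R(\cdot+w)+\beta_R(\cdot-w)\big)-\beta_R,\qquad\|\eta_w\|_{C^1}\le C|w|^2R^{-2}.$$
A smooth lattice partition of unity splits $\eta_w$ into $O(R^{2n})$ pieces, uniformly in $w$. When integrating against $\bar\partial_j$ of one piece, we may subtract any entire function from $f$. Each piece therefore contributes at most $C\|G_f\|_\infty\|\eta_w\|_{C^1}$. The total is $O(R^{2n-2})$. □

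**Lemma 14.** *Let $h$ have boundary value $0$ and $G_h^{2n}\in\mathcal D$. Let $b:\mathbf C^n\setminus\{0\}\to\mathbf C^n$ be smooth and homogeneous of degree $1-2n$. Then $F=\langle Dh,b\rangle\chi_{\{|z|>1\}}$ belongs to $\mathcal D$, and $\int_\omega F=0$.*

*Proof.* Let $F_t=F\chi_{\{|z||Dh|\le t\}}$. Then $F_t=O(|z|^{-2n})$ and $|F-F_t|\le Ct^{1-2n}G_h^{2n}$. Hence $F_t\to F$ in $\mathcal D$ as $t\to\infty$. By Lemma 3(a) both sides of (7) are continuous on $\mathcal D$, so (7) holds for $F$. It remains to show that $\int_{|z|<R}F=o(\log R)$.

Choose a nonnegative $\eta\in C_c^\infty(\{\frac12<|z|<2\})$ with $\sum_{k\in\mathbf Z}\eta(2^{-k}z)=1$. By Lemma 13,
$$\int F(z)\eta(2^{-k}z)\,dz=\int\langle2^kDh(2^kz),\eta(z)b(z)\rangle\,dz\to0\qquad(k\to\infty).$$
The sum of these terms over $1\le k\le\log_2R$ is $o(\log R)$. By Hölder's inequality, it differs from $\int_{|z|<R}F$ by at most
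$$C+\int_{R/2<|z|<2R}|F|\le C+C\Big(\int_{|z|<2R}G_h^{2n}\Big)^{1/2n}=O\big((\log R)^{1/2n}\big).\qquad\square$$

*Proof of Theorem 1*(a). By Theorem 2 and Lemma 7, membership is equivalent to $G_f^{2n}\in\mathcal D$. Assume this. By Lemma 3(a), the integrals
$$\int_{1<|z|<2}|R\,Df(Rz)|^{2n}\,dz\le\int_{R<|z|<2R}G_f^{2n}$$
stay bounded along a subsequence of $R=2^k$. Lemma 13 and weak compactness show that $\bar\partial f_0\in L^{2n}$ on the shell $1<|z|<2$. Since $\Delta f_0=4\sum_j\partial_j(\bar\partial_jf_0)$, interior elliptic regularity gives $f_0\in W^{1,2n}_{\rm loc}$ there. Thus $f_0\in W^{1,2n}(\mathbf S)$.

For such $f_0$ we have $G_{f_0}^{2n}\in\mathcal D$ by (16). The stated equivalence now follows from $|G_f-G_{f-f_0}|\le G_{f_0}$.

To prove (2), we use the following inequality for vectors in a Hilbert space, with $p=2n$:
$$\|x+y\|^p\ge\|x\|^p+p\|x\|^{p-2}\operatorname{Re}\langle y,x\rangle+2^{1-p}\|y\|^p. \tag{20}$$
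It follows from Clarkson's inequality $\|x+y\|^p+\|x\|^p\ge2\|x+y/2\|^p+2\|y/2\|^p$, on bounding the convex function $\|\cdot\|^p$ at $x+y/2$ from below by its tangent at $x$.

Let $h=f-f_0$. Take $\phi\in C^\infty(\mathbf S)$ and put $\theta=\pi^{-1/2}\bar\partial\phi$. For $|z|>1$ apply (20) to $x=\sum_j\theta_j(z)V_jk_z$ and $y=H_hk_z$. By (18), $\|x-H_\phi k_z\|=O(|z|^{-2})$. Hence
$$\big(G_{\phi+h}+C|z|^{-2}\big)^{2n}\ge|\theta|^{2n}+2n\operatorname{Re}\langle Dh,|\theta|^{2n-2}\theta\rangle+2^{1-2n}G_h^{2n}.$$
Apply $\int_\omega$ over $|z|>1$. The term $C|z|^{-2}$ drops out by Minkowski's inequality, and the middle term on the right vanishes by Lemma 14. By Lemma 3(c),
$$\int_\omega G_{\phi+h}^{2n}\ge J(\phi,\phi)+2^{1-2n}\int_\omega G_h^{2n}.$$
Let $\phi\to f_0$ in $W^{1,2n}(\mathbf S)$, keeping $h$ fixed. By (16), the left-hand side tends to $\int_\omega G_f^{2n}$. Together with (14), this proves (2). □

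*Proof of Theorem 1*(b). If (1) holds for $(f,f)$, then $\int_\omega G_{f-f_0}^{2n}=0$ by (2).

Conversely, suppose that $\int_\omega G_{f-f_0}^{2n}=\int_\omega G_{g-g_0}^{2n}=0$; this includes the case $g=f$. Theorem 2(i) applies to both $T=(H_f^*H_g)^n$ and $T_0=(H_{f_0}^*H_{g_0})^n$. By (11),
$$|\widetilde T-\widetilde T_0|\le C\big(G^\sharp_{f-f_0}+G^\sharp_{g-g_0}\big)\big(G_f^\sharp+G_g^\sharp+G_{f_0}^\sharp+G_{g_0}^\sharp\big)^{2n-1}.$$
By Lemma 7 and Hölder's inequality, $\int_\omega$ vanishes on the right-hand side. Thus $\operatorname{tr}_\omega T=\operatorname{tr}_\omega T_0$, which equals $J(f_0,g_0)$ by Theorem 12. □

## 7. THE WEYL LAW

Throughout this section $f_0\in W^{1,2n}(\mathbf S)$. Put $J=J(f_0,f_0)$, $\theta=\pi^{-1/2}\bar\partial f_0$ and $\alpha=1-\frac1{2n}$. By homogeneity,
$$|\{|\theta|>\lambda\}|=J\lambda^{-2n},\qquad\int(|\theta|-\lambda)_+=\frac{J\lambda^{1-2n}}{2n-1},\qquad\int_{|\theta|>1}|\theta|=\frac J\alpha. \tag{21}$$
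For a $\mathbf C^n$-valued $b\in L^1+L^\infty$ let
$$L_b=\sum_jV_jT_{b_j}=\int\Big(\sum_jb_j(z)V_jk_z\Big)\otimes k_z\,dz.$$
Then $\|L_b\|\le\|b\|_{L^\infty}$ and $\|L_b\|_1\le\|b\|_{L^1}$. For $b\in L^1$ and bounded $H_f$, we have $\operatorname{tr}(L_b^*H_f)=\int\langle Df,b\rangle$.

Suppose $J>0$ and let $\delta>0$. Approximating $\chi_{\{|\theta|>1\}}\theta/|\theta|$, choose $b\in C_c^\infty(\mathbf C^n\setminus\{0\})$ with
$$|b|\le1,\qquad\|b\|_{L^1}\le J,\qquad\operatorname{Re}\int\langle\theta,b\rangle>J/\alpha-\delta^2.$$
Put $X_\lambda=L_{b(\lambda\,\cdot)}$. If $H_f$ is bounded and $f$ has boundary value $f_0$, Lemma 13 shows that for all small $\lambda$
$$\|X_\lambda\|\le1,\qquad\|X_\lambda\|_1\le J\lambda^{-2n},\qquad\operatorname{Re}\operatorname{tr}(X_\lambda^*H_f)\ge(J/\alpha-\delta^2)\lambda^{1-2n}. \tag{22}$$

Since $s_j(A)$ is monotone, $j\,s_j(A)^{2n}\to J$ is equivalent to $N^{-\alpha}\Sigma_N(A)\to J^{1/2n}/\alpha$.

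**Proposition 15.** *We have $j\,s_j(H_{f_0})^{2n}\to J$.*

*Proof.* If $J=0$, then $f_0$ is holomorphic and homogeneous of degree $0$, hence constant. So let $J>0$, and define $\lambda$ by $N=J\lambda^{-2n}$. By (22) and (5),
$$\liminf N^{-\alpha}\Sigma_N(H_{f_0})\ge J^{1/2n}/\alpha.$$

For the upper bound we may assume that $f_0$ is smooth, by (16). Integration by parts gives $V_j^*H_{f_0}=T_{\theta_j}$. Hence
$$H_{f_0}=L_\theta+E,\qquad E=\Big(I-\sum_jV_jV_j^*\Big)H_{f_0},\qquad\|Ek_z\|\le\rho_{f_0}(z).$$
Truncating $\theta$ at height $\lambda$ and using (5) and (21), we get
$$\Sigma_N(L_\theta)\le\int(|\theta|-\lambda)_++N\lambda=N^\alpha J^{1/2n}/\alpha.$$
Next write $E=ET_{\chi_{\{|z|<R\}}}+ET_{\chi_{\{|z|\ge R\}}}$. By (5), Proposition 8 and (18),
$$\Sigma_N(E)\le\int_{|z|<R}\rho_{f_0}+CN/R=o(R^{2n-1})+CN/R.$$
Taking $R=tN^{1/2n}$ with $t$ arbitrarily large shows that $\Sigma_N(E)=o(N^\alpha)$. □

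*Proof of Theorem 1*(c). By Proposition 8, the condition on $G_{f-f_0}$ says exactly that $H_{f-f_0}$ is bounded and
$$\Sigma_N(H_{f-f_0})=o(N^\alpha). \tag{23}$$
Since $\Sigma_N$ is a norm, (23) and Proposition 15 imply (3).

Conversely, assume (3). If $J=0$, then (23) is immediate, so let $J>0$. Let $A$ be either $H_f$ or $H_{f_0}$, with Schmidt expansion $A=\sum s_j\,e_j'\otimes e_j$. Put
$$Y_\lambda(A)=\sum_{s_j>\lambda}e_j'\otimes e_j.$$
Its rank satisfies $r(\lambda)\sim J\lambda^{-2n}$ as $\lambda\to0$. Therefore $\sum_j(s_j-\lambda)_+\sim J\lambda^{1-2n}/(2n-1)$. We show that $Y_\lambda(A)$ is close to $X_\lambda$, which is the same operator for both choices of $A$.

Let $x_j=\operatorname{Re}\langle X_\lambda e_j,e_j'\rangle$. Then $|x_j|\le1$ and $\sum|x_j|\le J\lambda^{-2n}$. Hence
$$\operatorname{Re}\operatorname{tr}(X_\lambda^*A)=\sum_js_jx_j\le\sum_j(s_j-\lambda)_+x_j+J\lambda^{1-2n}.$$
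Comparing with (22), and using $\frac1\alpha=1+\frac1{2n-1}$, we obtain
$$\sum_j(s_j-\lambda)_+(1-x_j)\le(\delta^2+o(1))\lambda^{1-2n}.$$
At most $(2nJ\delta+o(1))\lambda^{-2n}$ of the $s_j$ lie in $(\lambda,(1+\delta)\lambda]$. For the larger ones, $s_j-\lambda>\delta\lambda$. It follows that
$$\sum_{s_j>\lambda}(1-x_j)\le(C\delta+o(1))\lambda^{-2n}.$$
Since $\|X_\lambda\|_2^2\le J\lambda^{-2n}$,
$$\|X_\lambda-Y_\lambda(A)\|_2^2=\|X_\lambda\|_2^2-r(\lambda)+2\sum_{s_j>\lambda}(1-x_j)\le(C\delta+o(1))\lambda^{-2n}.$$

As $\delta$ is arbitrary, $Z_\lambda=Y_\lambda(H_f)-Y_\lambda(H_{f_0})$ satisfies $\|Z_\lambda\|_2=o(\lambda^{-n})$. Its rank is $O(\lambda^{-2n})$, so $\|Z_\lambda\|_1=o(\lambda^{-2n})$.

Finally, $H_{f-f_0}=\int_0^\infty Z_\tau\,d\tau$, where $\|Z_\tau\|\le2$ and $Z_\tau=0$ for large $\tau$. By (5),
$$\Sigma_N(H_{f-f_0})\le\int_\lambda^\infty\|Z_\tau\|_1\,d\tau+2N\lambda=o(\lambda^{1-2n})+2N\lambda.$$
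Taking $\lambda=\varepsilon N^{-1/2n}$ with $\varepsilon$ arbitrarily small gives (23). □

## 8. CONCLUDING REMARKS

**8.1 Oscillating symbols.** The remainder $o(1/|z|)$ allowed after Theorem 1 cannot be relaxed to $O(1/|z|)$, even for smooth symbols. Let
$$e(z)=e^{2\pi i\operatorname{Im}\langle z,a\rangle}\quad(a\ne0),\qquad u(z)=(1+|z|^2)^{-1/2}.$$
Then $T_e=e^{-\pi|a|^2/2}U_a$, so $H_e^*H_e=(1-e^{-\pi|a|^2})I$. The symbol $f=ue$ has boundary value $0$. By (11), replacing $f$ by $u(z)e$ changes $B(z,z)$ by $O(|z|^{-2n-1})$. Thus (4) gives
$$\operatorname{tr}_\omega(H_f^*H_f)^n=\frac{\pi^n}{n!}\big(1-e^{-\pi|a|^2}\big)^n>0.$$

Similarly, for $g=u^ne$, Proposition 5(i) gives $\operatorname{tr}_\omega T_{\bar g}T_g=e^{-\pi|a|^2}\pi^n/n!$, although $|z|^{2n}|g|^2\to1$. So the formula [2, (45)] for Toeplitz products, whose extension is asked about in [2, §7.4], does not hold for general symbols.

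**8.2 The restriction on $\omega$.** There are bounded $f,g$ with $T=(H_f^*H_g)^n\in\mathcal S^{\rm Dixm}$ for which (4) fails for some $\omega$.

For $l\ge1$ take a normalized monomial $v_l$ of such high degree that $|\langle v_l,k_z\rangle|^2\le4^{-l}$ for all $z$. Take $u_l\in C_c(\mathbf C^n)$ such that $E_l=T_{u_l}-v_l\otimes v_l$ has $\|E_l\|_1\le2^{-l}$. This is possible by the Hahn–Banach theorem, since $A\mapsto\widetilde A$ is injective (cf. [1]). Choose integers $M_0=3,M_1,\dots$ with
$$\log M_l\ge2^l\log M_{l-1},\qquad\varepsilon_l:=(M_l^{-1}\log M_l)^{1/n}\le1/\|u_l\|_\infty.$$
Let $u$ be the sum, over all $l\ge1$, of $M_l$ translates of $\varepsilon_lu_l$. Since $U_z\to0$ weakly, the translates can be placed successively so far apart that:

- their supports are disjoint, so that $|u|\le1$;
- the corresponding translates $v_{l,i}$ of $v_l$ differ from an orthonormal system by vectors with summable norms;
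- $\sum_i|\langle v_{l,i},k_z\rangle|^2\le2\cdot4^{-l}$ for all $z$;
- the sum $E_l'$ of the translates of $E_l$ has norm at most $2^{1-l}$.

Then $\||\varepsilon_lE_l'|^n\|_{\rm Dixm}\le C2^{-ln}$, and $A=\sum_{l,i}\varepsilon_l^n\,v_{l,i}\otimes v_{l,i}$ belongs to $\mathcal S^{\rm Dixm}$. By Hölder's inequality, $T_u^n-A$ is a limit of trace class operators in the Dixmier norm. Both sides of (4) vanish on such limits.

For $M_l\le N<2^lM_l$ we have $\log N\sim\log M_l$ and, in the notation of Lemma 4,
$$\Sigma_N(A)\ge\log M_l-C,\qquad\Sigma_N(d)\le\sum_{i<l}\log M_i+CN4^{-l}\varepsilon_l^n\le C2^{-l}\log M_l.$$
Let $\omega$ be a weak-$*$ cluster point of the means $(l\log2)^{-1}\sum_{M_l\le N<2^lM_l}a_N/N$. It is a scaling-invariant Banach limit, and $\operatorname{tr}_\omega T_u^n\ge1$ while $\int_\omega\widetilde{T_u^n}=0$.

Finally, let $f$ equal on each $Q_\nu$ a character of such high frequency that $\|T_{f\chi_{Q_\nu}}\|_1\le2^{-|\nu|}$. The Riemann–Lebesgue lemma, applied to $z\mapsto k_z\otimes k_z$, allows this. With $g=uf$, the operator $H_f^*H_g=T_u-T_{\bar f}T_g$ differs from $T_u$ by a trace class operator. Hence (4) fails for this pair.

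**8.3 Several symbols.** The estimate (11) does not require the symbols to repeat. The same proofs therefore give
$$\operatorname{tr}_\omega\prod_{j=1}^nH_{f_j}^*H_{g_j}=\frac1{n!}\int_{\mathbf S}\prod_{j=1}^n\langle\bar\partial g_{j,0},\bar\partial f_{j,0}\rangle\,d\sigma$$
whenever all $2n$ symbols satisfy the conditions of Theorem 1(a) and the vanishing condition of Theorem 1(b). For distinct symbols these conditions are sufficient but not necessary, as one sees by taking one symbol constant.
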